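# Discrete semiclassical functionals of every class: regularity and positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dominici and Marcellán listed the discrete semiclassical functionals of class $s\le 2$ that arise from hypergeometric weights on $\mathbb N_0$ and their standard modifications. We treat every class $s$ and assume no weight. First, we determine which discrete Pearson equations have a regular solution. For an admissible equation the answer depends only on a matching between the zeros of its two coefficients. Second, we find all positive definite solutions and compute their exact class. In particular we obtain the complete list of positive definite functionals of class one.

## 1. Introduction

Write $f^\pm(x)=f(x\pm1)$. For a linear functional $L$ on $\mathbb C[x]$ put
$$m_k=L[x^k],\qquad H_n(L)=\det(m_{i+j})_{0\le i,j<n},\qquad H_0=1,\qquad (gL)[p]=L[gp].$$
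The functional is *regular* if all $H_n(L)\neq0$, that is, if it has an infinite sequence of orthogonal polynomials. It is *positive definite* if it is given by a positive measure on $\mathbb R$ with infinite support. Its *rank* is the rank of its infinite Hankel matrix. Equivalently, the rank is the least degree of a polynomial $g\ne0$ with $gL=0$, or $\infty$ if there is none.

With $\lambda=\phi-\psi$, the Pearson equation $\Delta(\phi L)+\psi L=0$ of [1] reads
$$L[\phi\,p]=L[\lambda\,p^+]\qquad\text{for all }p\in\mathbb C[x].\tag{1}$$
A *pair* $(\phi,\lambda)$ always consists of two nonzero polynomials. Let $V=V(\phi,\lambda)$ be the space of solutions of (1), and put
$$s=s(\phi,\lambda)=\max\{\deg\phi-2,\ \deg(\phi-\lambda)-1\}.$$
A regular $L$ is *semiclassical* if it solves (1) for some pair. Its *class* is the least $s(\phi,\lambda)$ over all such pairs.

### Previous results

In class $0$, the regular solutions and the conditions for their existence are known. See Abdelkarim and Maroni [3], Castillo, Mbouna and Petronilho [4], and Castillo and Gordillo-Núñez [5], who also treat positivity.

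In class $1$, Maroni and Mejri [6] described the symmetric functionals. Dominici and Marcellán [1] obtained five canonical families, assuming that $L$ is given by a weight on $\mathbb N_0$. In [2] they extended the list to $s\le2$, with 15 canonical cases and 42 subcases related to spectral transformations, truncation and symmetrization.

Smet and Van Assche [7] studied class-one weights on a union of two lattices, so a single lattice does not suffice. Hypergeometric weights on $\mathbb N_0$ of arbitrary order are studied in [8].

I know of no earlier general criterion for the existence of a regular solution when $s\geq1$. Nor do I know of a proof that any list contains all positive definite functionals of a given class $s\ge1$. This paper gives both, for every $s$.

### Regular solutions

Let $d=\max(\deg\phi,\deg\lambda)$. Call the pair *balanced* if $\phi$ and $\lambda$ have the same leading term. Then $s=d-2$ for balanced pairs and $s=d-1$ otherwise. For a balanced pair put
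$$\nu=d+\sum_{\lambda(b)=0}b-\sum_{\phi(a)=0}a ,$$
counting multiplicities. A pair is *admissible* unless it is balanced and $\nu\in\{d,d+1,\dots\}$. This is the usual condition that the recurrence for the moments never degenerates.

The *matching number* $M=M(\phi,\lambda)$ is the largest number of disjoint couples $(a,b)$ with
$$\phi(a)=0,\qquad\lambda(b)=0,\qquad b-a\in\mathbb N_0 .$$
Here a zero may be used as many times as its multiplicity.

**Theorem A.** *Let $(\phi,\lambda)$ be any complex pair with $s\ge0$.*

1. *If the pair is admissible, then (1) has a regular solution if and only if $M\le s$.*
2. *If the pair is not admissible, then (1) has a regular solution if and only if $M\le s$ and none of the finitely many polynomials $H_1,\dots,H_{\nu-1}$ vanishes identically on $V$.*
3. *If a regular solution exists, then $\dim V=s+1$, and every solution outside a countable union of proper algebraic subsets of $V$ is regular and of class exactly $s$.*
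4. *If the pair is admissible, then some solution has $H_1\cdots H_n\ne0$ if and only if some solution has rank at least $n$.*

No genericity is assumed of $\phi$ and $\lambda$. For example, if $\deg\phi\neq\deg\lambda$, then $M\le d-1=s$, so regular solutions of class $s$ always exist. This applies to the generalized Krawtchouk equation of [1], although the finitely supported weight given there is not regular. Part 4 is the corresponding statement for finite orthogonal families.

The extra test in part 2 is needed. For $\phi=x^3+x^2-2$ and $\lambda=x^3-2$ we have $s=1$ and $M=0$, but (1) with $p=x$ gives $m_0=0$.

### Positive solutions

Let $(\phi,\lambda)$ be real and let $a$ be a real zero of $\phi$. Let $N(a)$ be the least $N\in\mathbb N_0$ with $\lambda(a+N)=0$, or $\infty$ if there is none. Call $a$ *good* if
$$\lambda(a+j)\,\phi(a+j+1)>0\qquad(0\le j<N(a)).$$
A good zero defines a positive measure, its *string*:
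$$\mu_a=\sum_{k=0}^{N(a)}\Bigg(\prod_{j=0}^{k-1}\frac{\lambda(a+j)}{\phi(a+j+1)}\Bigg)\delta_{a+k}.$$

Call a real pair *normal* if $\phi$ is monic, $\lambda$ has leading coefficient $c>0$, and either $\deg\lambda<\deg\phi$, or the degrees are equal and $c<1$. The reflection $x\mapsto-x$ takes solutions for $(\phi,\lambda)$ to solutions for $(\lambda(-x),\phi(-x))$, and it preserves the class.

**Theorem B.**

1. *Let $\mu$ be any positive Borel measure on $\mathbb R$, with finite moments, that solves (1) for a real pair. Then $\mu$ is determined by its moments. After reflecting $\mu$ and the pair if necessary,*
$$\mu=\sum_{a\text{ good}}w_a\,\mu_a,\qquad w_a\ge0,\tag{2}$$
*and the strings have disjoint supports.*
2. *Up to reflection, the positive definite functionals of class at most $s$ are exactly the sums (2) in which the pair is normal, $\deg\phi\le s+1$, and $w_a>0$ for at least one infinite string.*
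3. *For such a sum put $\rho(x)=\mu(\{x\})$, and write $\lambda/\phi^+=A/B$ in lowest terms. Its class is*
$$\deg B-1+\#\{x\in\mathbb R:\ B(x)\rho(x+1)\ne A(x)\rho(x)\}.$$

Thus the discreteness of the measure, a hypothesis in [1, 2], follows from the Pearson equation. In class $s$ the support is a union of at most $s+1$ arithmetic progressions. Section 5 gives the explicit list for $s=1$.

### Sources of the methods

The Stieltjes equation and the minimal pair (Lemmas 1 and 4) belong to Maroni's theory [9, 10], and Lemma 2 uses the Christoffel transformation (compare [2]). The polynomial $\Theta$ in Section 3 comes from Laguerre's method (see [11]). Lemma 5 adapts the nonresonance argument of Heine–Stieltjes theory (see [12]). A link between that theory and degenerate orthogonality for the derivative operator appears in [13].

The main new step is that the map $L\mapsto\Theta$ has finite fibres on a suitable open subset of $V$. A dimension count then shows that the next Hankel determinant cannot vanish identically.

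## 2. The space of solutions

We work with formal Laurent series in $1/x$. Put
$$S_L=\sum_{k\ge0}m_kx^{-k-1},\qquad Tf=\phi^+f^+-\lambda f .$$
The series $S_{gL}$ is obtained from $gS_L$ by deleting the polynomial part. So $L$ has finite rank exactly when $S_L$ is rational. Let $\phi_d,\lambda_d$ be the coefficients of $x^d$ in $\phi,\lambda$. Direct expansion gives
$$Tx^{-j}=t_j\,x^{s+1-j}+\text{lower terms},\qquad
t_j=\begin{cases}\phi_d-\lambda_d\neq0&\text{(unbalanced)},\\ \phi_d\,(\nu-j)&\text{(balanced)}.\end{cases}\tag{3}$$

**Lemma 1.**

(a) *$L\in V$ if and only if $U_L:=TS_L$ is a polynomial.*

(b) *$V$ is finite dimensional. If $s\ge0$, then $\dim V\ge s+1$. If in addition the pair is admissible, then $m_0,\dots,m_s$ are linear coordinates on $V$.*

(c) *If the pair is balanced and $\nu$ is a positive integer, then $H_\nu\not\equiv0$ on $V$.*

*Proof.* (a) Let $\langle f\rangle$ be the coefficient of $x^{-1}$ in $f$. Then $\langle f^+\rangle=\langle f\rangle$ and $L[p]=\langle pS_L\rangle$. Hence
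$$L[\phi p-\lambda p^+]=\langle p^+\,TS_L\rangle ,$$
which vanishes for all $p$ exactly when $TS_L$ is a polynomial.

(b) For $j\geq1$, the coefficient of $x^{s+1-j}$ in $TS_L$ is $t_jm_{j-1}$ plus a linear form in $m_0,\dots,m_{j-2}$. Membership in $V$ means that these coefficients vanish for $j\ge s+2$. At most one $t_j$ is zero, so $V$ is finite dimensional.

Let $s\ge0$. For an admissible pair, $t_j\ne0$ for all $j\ge s+2$, so $m_0,\dots,m_s$ are free and determine the other moments. Otherwise there is one more free parameter, $m_{\nu-1}$, and at most one linear constraint.

(c) Since $t_\nu=0$ and $t_j\ne0$ for $j>\nu$, the equation $TS=0$ has a solution $S=x^{-\nu}+\cdots$. Its moments satisfy $m_0=\dots=m_{\nu-2}=0$ and $m_{\nu-1}=1$. Thus $H_\nu=\pm1$. ∎

**Lemma 2.** *Let $\phi=(x-a)\phi_1$, and define*
$$(\tilde\phi,\tilde\lambda)=\begin{cases}(\phi_1,\ \lambda/(x-a))&\text{if }\lambda(a)=0,\\ ((x-a-1)\phi_1,\ \lambda)&\text{if }\lambda(a)\ne0.\end{cases}$$
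*Then $L\mapsto(x-a)L$ maps $V(\phi,\lambda)$ onto $V(\tilde\phi,\tilde\lambda)$. Its kernel is $\mathbb C\delta_a$ in the first case and $0$ in the second. It preserves the rank or lowers it by one. The new pair is balanced exactly when the old one is, and then $\tilde\nu=\nu-1$.*

*Proof.* On the space of all functionals, multiplication by $x-a$ is onto, with kernel $\mathbb C\delta_a$. If $\lambda(a)=0$, then (1) for $L$ is the same equation as (1) for $(x-a)L$ and the new pair.

Suppose $\lambda(a)\ne0$. For $p=(x-a-1)g$ we have
$$\phi p-\lambda p^+=(x-a)(\tilde\phi g-\lambda g^+).$$
So $L\in V(\phi,\lambda)$ if and only if $(x-a)L\in V(\tilde\phi,\lambda)$ and $L[\phi-\lambda]=0$. Since $\delta_a[\phi-\lambda]=-\lambda(a)\neq0$, the last condition selects exactly one preimage of each element of $V(\tilde\phi,\lambda)$.

The statements about rank and $\nu$ follow from the definitions. ∎

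Let $V_0\subseteq V$ be the subspace of solutions of finite rank.

**Lemma 3.** *If $0\ne L\in V_0$, then $S_L$ has a pole at a zero of $\phi$. Moreover, $\dim V_0=M$.*

*Proof.* Choose a coset of $\mathbb Z$ that contains a pole of $S_L$. Let $a$ and $b$ be the leftmost and rightmost poles in it. At $a-1$, the function $S_L^+$ has a pole and $S_L$ does not. Since $TS_L$ is a polynomial, $\phi(a)=0$. The same argument at $b$ gives $\lambda(b)=0$. This proves the first assertion. It also shows that $V_0=0$ when $M=0$.

Now let $M>0$. Choose zeros $a$ of $\phi$ and $b$ of $\lambda$ with $N=b-a\in\mathbb N_0$ minimal. Then $\lambda$ does not vanish at $a,\dots,b-1$. Apply Lemma 2 successively at $a,a+1,\dots,b$. We arrive at the pair
$$\big(\phi/(x-a),\ \lambda/(x-b)\big),$$
and $\dim V_0$ has dropped by exactly one.

The matching number also drops by exactly one, because some maximum matching contains $(a,b)$. Indeed, if a maximum matching contains two couples $(a,b')$ and $(a',b)$, replace them by $(a,b)$ and $(a',b')$. This is allowed because, by minimality of $N$,
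$$b'-a'=(b'-a)+(b-a')-N\in\mathbb N_0 .$$
If the matching uses only one of $a,b$, replace that couple by $(a,b)$. Induction on $M$ completes the proof. ∎

**Lemma 4.** *Let $L$ have infinite rank and solve (1) for some pair. Then there is a pair $(\phi_*,\lambda_*)$ such that the pairs for $L$ are exactly $(G^-\phi_*,\,G\lambda_*)$, with $G\neq0$ a polynomial. Such a pair has $s=s(\phi_*,\lambda_*)+\deg G$. If the moments of $L$ are real, this minimal pair can be taken real.*

*Proof.* Pairs for $L$ correspond to polynomial triples $(\phi^+,\lambda,U)$ with $\phi^+S_L^+-\lambda S_L=U$. Any two such triples are proportional over $\mathbb C(x)$. Otherwise, eliminating $S_L^+$ would show that $S_L$ is rational.

The triples are therefore the polynomial multiples of one triple with no common factor. That triple is unique if $\phi_*$ is monic, and so it is real when $L$ is. Multiplication by $G$ raises $d$ by $\deg G$ and does not affect whether the pair is balanced. ∎

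## 3. Proof of Theorem A

**Lemma 5.** *Let $r,n\ge0$, and let $\mathcal D$ be a linear operator on $\mathbb C[x]$ with*
$$\mathcal Dx^k=\chi(k)\,x^{k+r}+\text{lower terms}.$$
*If $\chi(k)\ne\chi(n)$ for $0\le k<n$, then only finitely many monic polynomials $p$ of degree $n$ divide $\mathcal Dp$.*

*Proof.* These polynomials form an algebraic subset of $\mathbb C^n$. If it is infinite, it is unbounded. It then contains a sequence $p_j$ with $\|p_j\|\to\infty$ and $p_j/\|p_j\|\to g$, where $g\ne0$ has degree $k<n$.

Write $\mathcal Dp_j=C_jp_j$. Then $\deg C_j\le r$, and the coefficient of $x^r$ in $C_j$ is $\chi(n)$. The values $C_j(x)$ converge wherever $g(x)\neq0$. By interpolation, $C_j$ converges to a polynomial $C$, and $\mathcal Dg=Cg$. Comparing the coefficients of $x^{k+r}$ gives $\chi(k)=\chi(n)$, a contradiction. ∎

We use the following condition on a pair:
$$(\ast_n)\qquad\text{the pair is unbalanced, or }\ \nu\notin\{n+1,n+2,\dots\}.$$
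Let $W_n$ be the set of $L\in V$ such that
$$\operatorname{rank}L>n,\qquad H_n(L)\ne0,\qquad H_n((x-a)L)\ne0\ \text{ for every zero $a$ of }\phi.$$
Each of these conditions is Zariski open in $V$. For the first, it says that some Hankel minor of order $n+1$ is nonzero.

**Proposition 6.** *If $(\ast_n)$ holds and $W_n\neq\emptyset$, then $s\geq 0$, $\dim V=s+1$, and $H_{n+1}\not\equiv0$ on $V$.*

*Proof.* **Step 1: the polynomial $\Theta$.** Let $L\in W_n$. Since $H_n(L)\neq0$, there is a unique monic $p$ of degree $n$ with $L[x^kp]=0$ for $k<n$. Put
$$h=L[x^np]=H_{n+1}(L)/H_n(L).$$

The polynomial $p$ has no zero in common with $\phi$. For if $a$ were one, the coefficients of $p/(x-a)$ would form a null vector of the $n\times n$ Hankel matrix of $(x-a)L$.

Let $q$ be the polynomial part of $pS_L$, and put
$$R=S_L-\frac qp=\frac{S_{pL}}{p}=h\,x^{-2n-1}+\text{lower terms}.$$
We have $R\ne0$ because $\operatorname{rank}L>n$. Define
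$$\Theta=p\,p^+\,TR=U_L\,p\,p^+-\phi^+q^+p+\lambda\,q\,p^+.\tag{4}$$
This is a polynomial. By (3), its degree is at most $s$, and its coefficient of $x^s$ is $t_{2n+1}h$.

By $(\ast_n)$, $t_j\ne0$ for $j\ge2n+1$. Hence $T$ is injective on series that are $O(x^{-2n-1})$. It follows that $\Theta\neq0$, and in particular $s\ge0$.

The coefficients of $\Theta$ are polynomials in the moments and in $1/H_n$. So $L\mapsto\Theta$ is a morphism from $W_n$ to the space $\mathbb C[x]_{\le s}$. We show that its fibres are finite.

**Step 2: $\Theta$ and $p$ determine $L$.** Suppose $L,L'\in W_n$ have the same $\Theta$ and the same $p$. The injectivity just noted gives $R=R'$, so
$$S_{L-L'}=(q-q')/p .$$
This function is rational and has no pole at a zero of $\phi$. By Lemma 3, $L=L'$.

**Step 3: $\Theta$ allows only finitely many $p$.** Fix $\Theta=\eta x^e+\cdots$, with $\eta\ne0$ and $0\le e\le s$. Reducing (4) and its shift by $-1$ modulo $p$ gives
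$$\Theta\equiv\lambda\,q\,p^+,\qquad\Theta^-\equiv-\phi\,q\,p^-\pmod p .$$
Put $u=\lambda\Theta^-$ and $v=\phi\Theta$. Then $up^++vp^-\equiv0\pmod p$. So $p$ divides $\mathcal Dp$, where
$$\mathcal Dy=u\,(y^+-y)+v\,(y^--y).$$
This operator depends only on the pair and on $\Theta$. We have
$$\mathcal Dx^k=k(u-v)x^{k-1}+\binom k2(u+v)x^{k-2}+O(x^{d+e+k-3}).$$
We check the hypothesis of Lemma 5, with $r=s+e$.

If the pair is unbalanced, then $\chi(k)=k\eta(\lambda_d-\phi_d)$, which is injective in $k$.

If the pair is balanced, then $\phi-\lambda=\phi_d(\nu-d)x^{d-1}+\cdots$. Therefore
$$u-v=-\eta\phi_d(\nu-d+e)\,x^{d+e-1}+\cdots,\qquad u+v=2\eta\phi_d\,x^{d+e}+\cdots .$$
This gives $\chi(k)=\eta\phi_d\,k\,(k-1+d-e-\nu)$, and
$$\chi(n)-\chi(k)=\eta\phi_d\,(n-k)\,(n+k-1+d-e-\nu).$$
Since $e\le s=d-2$, the integer $n+k-1+d-e$ is at least $n+1$. By $(\ast_n)$ it differs from $\nu$.

So Lemma 5 applies in both cases.

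**Step 4: dimensions.** By Steps 2 and 3, the morphism $W_n\to\mathbb C[x]_{\le s}$ has finite fibres. Its source has dimension $\dim V\ge s+1$, and its target has dimension $s+1$. Hence $\dim V=s+1$ and the image is dense. In particular, the coefficient $t_{2n+1}h$ is not identically zero. Thus $H_{n+1}\not\equiv0$. ∎

**Proposition 7.** *Assume $(\ast_n)$.*

(a) *If $V$ contains a functional of rank at least $n$, then $H_n\not\equiv0$ on $V$.*

(b) *If $V$ contains a functional of rank greater than $n$, then $W_n\ne\emptyset$.*

*Proof.* We use induction on $n$, for all pairs simultaneously. Statement (a) is trivial for $n=0$.

*Statement (a) for $n$ implies (b) for $n$.* Let $a$ be a zero of $\phi$. The transformed pair of Lemma 2 satisfies $(\ast_n)$, and it has a solution of rank at least $n$. By (a) for that pair and the surjectivity in Lemma 2, $H_n((x-a)L)\not\equiv0$ on $V$. Also $H_n\not\equiv0$ on $V$, by (a) for the original pair. So $W_n$ is a finite intersection of nonempty Zariski open subsets of a vector space, and it is nonempty.

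*Statement (b) for $n$ implies (a) for $n+1$.* Assume $(\ast_{n+1})$, and suppose some solution has rank at least $n+1$. If the pair is balanced and $\nu=n+1$, use Lemma 1(c). Otherwise $(\ast_n)$ holds, so $W_n\neq\emptyset$, and Proposition 6 gives $H_{n+1}\not\equiv0$. ∎

*Proof of Theorem A.* Every pair satisfies $(\ast_n)$ for large $n$. So Propositions 6 and 7 show that, for every pair,
$$V\ne V_0\quad\Longrightarrow\quad\dim V=s+1.\tag{5}$$
Since $\dim V_0=M$ and $\dim V\ge s+1$, it follows that
$$V\ne V_0\iff M\le s.$$
A regular functional has infinite rank. This proves the necessity of the conditions in parts 1 and 2.

Next, suppose some solution has rank at least $n\geq1$. By Proposition 7, $H_n\not\equiv0$, except possibly when the pair is balanced and $\nu$ is an integer greater than $n$.

If the pair is admissible, that exception forces $n<\nu\le d-1=s+1$. By Lemma 1(b) there is then a solution with $m_0=\dots=m_{n-2}=0$ and $m_{n-1}=1$. It has $H_n=\pm1$. So for admissible pairs there is no exception. Applying this to $1,\dots,n$ proves part 4, whose other direction is immediate.

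Under the conditions of part 1 or part 2, we have now shown that no $H_n$ vanishes identically on $V$. A finite dimensional complex vector space is not a countable union of proper algebraic subsets. So regular solutions exist, and they form the complement of such a union.

Finally, let $L\in V$ be regular and of class less than $s$. By Lemma 4 there is a common zero $\xi$ of $\phi^+$ and $\lambda$ such that
$$L\in V\big(\phi/(x-\xi-1),\ \lambda/(x-\xi)\big)\subseteq V .$$
By (5), this subspace has dimension $s$, while $\dim V=s+1$. There are finitely many choices of $\xi$. This proves part 3. ∎

The theorem also certifies individual functionals.

**Corollary 8.** *Let the pair be admissible with $0\le M\le s$, and let $K$ be the field generated by its coefficients. A solution is regular if $m_0\ne0$ and $m_1/m_0,\dots,m_s/m_0$ are algebraically independent over $K$.*

*Proof.* Each $H_n$ is a nonzero homogeneous polynomial in $m_0,\dots,m_s$ with coefficients in $K$. ∎

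For example, let $\beta$ be rational and not a negative integer, with $2\beta$ not an odd integer. Then the generalized Charlier functional
$$L[p]=\sum_{k\ge0}p(k)\,\frac{c^k}{k!\,(\beta+1)_k}$$
is regular for every algebraic $c\ne0$, including negative and nonreal $c$.

Indeed, its pair is $(x(x+\beta),c)$, with $M=0$ and $s=1$. Put
$$F(z)=\sum_{k\ge0}\frac{(-z^2/4)^k}{k!\,(\beta+1)_k}.$$
For $c=-z^2/4$ we have $m_0=F(z)$ and $m_1=zF'(z)/2$. Siegel's theorem [15] states that, for these $\beta$ and algebraic $z\neq0$, the numbers $F(z)$ and $F'(z)$ are algebraically independent. So Corollary 8 applies.

## 4. Proof of Theorem B

Let $\mu\ne0$ be as in part 1.

**Step 1: exponential moments.** By (1), the formal series $E(t)=\sum m_kt^k/k!$ satisfies
$$\phi(\partial_t)E=e^t\,\lambda(\partial_t)E .$$
Since $E\ne0$, we have $d\ge1$. The coefficient of $\partial_t^dE$ is $\phi_d-\lambda_de^t$, which has at most a simple zero at $t=0$. Hence $Y=(E,E',\dots,E^{(d-1)})$ is a formal power series solution of a system $tY'=C(t)Y$, with $C$ holomorphic at $0$.

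Every formal power series solution of such a system converges near $0$ [14, Chapter 4, Theorem 3.1]. By monotone convergence, $\int\cosh(\varepsilon x)\,d\mu<\infty$ for some $\varepsilon>0$. Thus
$$\int e^{\varepsilon|x|}\,d\mu<\infty .\tag{6}$$

Two complex measures with exponential moments and equal power moments coincide, because their Fourier transforms are analytic in a strip. Every positive measure with the same moments as $\mu$ satisfies (6), so $\mu$ is determinate.

The same uniqueness, applied to $\phi\mu$ and the translate of $\lambda\mu$, gives
$$\int g(x)\,\phi(x)\,d\mu(x)=\int g(x+1)\,\lambda(x)\,d\mu(x)\tag{7}$$
for all bounded Borel functions $g$. In particular, $\rho(x)=\mu(\{x\})$ satisfies
$$\phi(x+1)\,\rho(x+1)=\lambda(x)\,\rho(x)\qquad(x\in\mathbb R).\tag{8}$$
This step is valid for complex pairs as well.

**Step 2: the support is bounded on one side.** Let
$$\gamma=\lim_{|x|\to\infty}|\lambda(x)/\phi(x+1)|\in[0,\infty].$$
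Reflection replaces $\gamma$ by $1/\gamma$, so we may assume $\gamma\le1$.

Put $\omega_k=\mu([k,k+1))$. For all sufficiently negative integers $k$, equation (7) with $g=\mathbf 1_{[k+1,k+2)}/\phi$ gives
$$\omega_{k+1}=\int_{[k,k+1)}\frac{\lambda(x)}{\phi(x+1)}\,d\mu\le e^{\varepsilon/2}\,\omega_k .$$
For such $k$ it follows that $\omega_k\le e^{\varepsilon j/2}\omega_{k-j}$ for every $j\geq0$. By (6), the right side tends to $0$ as $j\to\infty$. So $\omega_k=0$, and the support is bounded below.

**Step 3: the measure is discrete.** Let $\Omega$ be the union of the sets $a+\mathbb N_0$ over the real zeros $a$ of $\phi$. If $x\notin\Omega$, then $\phi(x)\ne0$ and $x-1\notin\Omega$.

Suppose $\mu$ vanishes on $(-\infty,t)\setminus\Omega$. By (7), $\int_J\phi\,d\mu=0$ for every Borel set $J\subseteq(-\infty,t+1)\setminus\Omega$. Since $\phi$ has no zero outside $\Omega$, $\mu$ vanishes on $(-\infty,t+1)\setminus\Omega$. By Step 2 and induction, $\mu$ is concentrated on $\Omega$.

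**Step 4: decomposition into strings.** Let $a$ be an atom with $\phi(a)=0$. If $\rho(a+j)>0$ and $\lambda(a+j)\neq0$, then (8) forces
$$\rho(a+j+1)>0,\qquad\lambda(a+j)\,\phi(a+j+1)>0 .$$
So $a$ is good, and $\mu$ agrees with $\rho(a)\mu_a$ on the support of $\mu_a$.

If $y$ is an atom with $\phi(y)\ne0$, then (8) shows that $y-1$ is an atom and $\lambda(y-1)\neq0$. Moving left in this way, we reach a zero of $\phi$, because the support is bounded below. So every atom belongs to one of these strings.

The only zero of $\phi$ in the support of a string is its first point. Hence distinct strings are disjoint. This proves part 1.

**Step 5: part 2.** Let $L$ be positive definite of class at most $s$. Apply Steps 1–4 to a representing measure and to the real minimal pair of Lemma 4. After the possible reflection, scale the pair so that $\phi$ is monic.

The support is infinite, so some infinite string occurs in (2). Along it, the ratio $\lambda/\phi^+$ of consecutive masses is positive and tends to $\gamma\le1$. So $\lambda$ has positive leading coefficient, and (6) excludes $\gamma=1$. The pair is therefore normal. A normal pair is unbalanced, so $\deg\phi=s(\phi,\lambda)+1\le s+1$.

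Conversely, each string of a normal pair has finite moments, by the ratio test. It satisfies (8) at every real point, including the two ends of the string, and so it solves (1). A sum (2) that contains an infinite string has infinite support. It is thus positive definite, of class at most $\deg\phi-1$.

**Step 6: part 3.** By Lemma 4, all pairs for $\mu$ have the same quotient $\lambda/\phi^+=A/B$. So they have the form $((GB)^-,\,GA)$, with $G$ a polynomial.

By Step 1, the discrete measure $\mu$ solves (1) for such a pair exactly when (8) holds for that pair. This means that $G$ vanishes at every real $x$ with $B(x)\rho(x+1)\ne A(x)\rho(x)$. The pair is unbalanced and has $s=\deg B+\deg G-1$. Minimizing $\deg G$ gives the formula. ∎

## 5. The complete positive definite list in class one

Let $\theta\in\mathbb R$. Let $\lambda$ be a real polynomial of degree at most $2$ with leading coefficient $c>0$, where $c<1$ if $\deg\lambda=2$. Assume that
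$$\lambda(k)\,(k+1-\theta)>0\qquad(k\in\mathbb N_0).\tag{9}$$
Put
$$\mu_0=\sum_{k=0}^\infty\frac{\lambda(0)\cdots\lambda(k-1)}{k!\,(1-\theta)_k}\,\delta_k,\qquad
\mu_\theta=\sum_{k=0}^N\frac{\lambda(\theta)\cdots\lambda(\theta+k-1)}{k!\,(1+\theta)_k}\,\delta_{\theta+k}.$$
The second measure is used only in cases II and III below.

**Corollary C.** *Up to reflection, translation and a positive factor, the positive definite functionals of class exactly one are the following.*

- **I. One infinite string.** *The measure $\mu_0$, where $\lambda(\theta-1)\ne0$.*
- **II. Two infinite strings.** *The measures $\mu_0+w\mu_\theta$ with $w>0$ and $N=\infty$, where $\theta>0$ and $\lambda(\theta+k)>0$ for all $k\in\mathbb N_0$.*
- **III. One infinite and one finite string.** *The measures $\mu_0+w\mu_\theta$ with $w>0$ and $N\in\mathbb N_0$, where $\lambda(\theta+N)=0$ and $\lambda(\theta+k)(\theta+k+1)>0$ for $0\le k<N$. If $\theta+N=-1$, we also require $w\,\lambda'(-1)\,\mu_\theta(\{-1\})\neq N+1$.*

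*Proof.* By Theorem B, a positive definite functional of class one is, after reflection, a sum (2) for a normal pair with $\deg\phi=2$. Translate so that the leftmost infinite string occurring in the sum starts at $0$. Then $\phi=x(x-\theta)$, and (9) says that $0$ is good with an infinite string. The sign conditions in II and III say that $\theta$ is good. Conversely, every such sum has class at most one.

It remains to remove the sums of class zero. By Lemma 4, such a sum has a normal minimal pair in which $\phi_*$ is a linear factor of $\phi$. By Steps 2–4 of Section 4, it is a multiple of the single infinite string starting at the zero of $\phi_*$.

In case I, this forces $\phi_*=x$. So $x+1-\theta$ divides $\lambda$, that is, $\lambda(\theta-1)=0$. Conversely, suppose $\lambda(\theta-1)=0$. By (9), $x+1-\theta$ does not vanish on $\mathbb N_0$. We may therefore cancel it in (8), and the class is zero.

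In case II, (9) and $\theta>0$ give $\theta\notin\mathbb Z$. So the support is not a single progression.

In case III, the support is a single progression only if $\theta+N=-1$. The only possible pair of class zero is then $(x+N+1,\ \lambda/(x+1))$. For this pair, (8) holds at all $x\ne-1$. At $x=-1$ it reads $N+1=w\,\lambda'(-1)\,\mu_\theta(\{-1\})$. ∎

The three infinite families of [1] are instances of $\mu_0$, with $\beta=-\theta$. Its two finite families are single finite strings, covered by Theorem B(1). The bi-lattice weights of [7] belong to case II. Case III with $N=0$ contains the class-one modifications of the Charlier and Meixner weights with one mass point.

Case III occurs for every $N$. Take $c,w>0$, a noninteger $\theta<-N$, and $\lambda=c(x-\theta-N)$. The measure
$$\sum_{k\ge0}\frac{c^k}{k!\,(k-\theta-N)_{N+1}}\,\delta_k+w\sum_{k=0}^N\frac{(-N)_k\,c^k}{k!\,(1+\theta)_k}\,\delta_{\theta+k}$$
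is positive definite of class exactly one, although it has $N+1$ mass points off the lattice $\mathbb Z$.
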